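\documentclass[12pt]{article}
\usepackage[centertags,intlimits]{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\providecommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\bV}{\mathbf V}
\newcommand{\cK}{\mathcal K}

\title{A short proof of the large deviation principle for\\
long term queue lengths in a generalised Jackson network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
A theorem of Puhalskii says that the quasipotential governs the large
deviations of the long term queue lengths in a subcritical generalised Jackson
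network. We deduce it from the sample path Large Deviation Principle at the
origin by means of an explicit Lyapunov function and a pathwise comparison. The
argument needs no rate of convergence to equilibrium, no idempotent probability
and no analysis of the action functional.
\end{abstract}

\section{Introduction and summary}
\label{sec:intro}

The description of the large deviations of an invariant measure by a
quasipotential goes back to Freidlin and Wentzell \cite{FW}, who treated
diffusions. Jump Markov processes are covered in Shwartz and Weiss \cite{SW}.
For the queue lengths in a generalised Jackson network, the result is Theorem
2.2 in Puhalskii \cite{Puh19}. The argument given there combines a study of the
limiting idempotent process with a geometric ergodicity theorem of Meyn and Down
\cite{MD}. Puhalskii \cite{Puh25b} has since reported that the latter theorem
concerns a different arrival model, so that it does not apply, and has supplied
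another proof. That proof, the only other one we know of, follows the general
scheme of \cite{Puh20} and has four parts. Exponential tightness of the
stationary queue lengths is established in a separate paper \cite{Puh25a}. The
proof of the sample path Large Deviation Principle (LDP) of \cite{Puh07} is
reworked to allow for initial delays of the order of the large parameter. A large
deviation limit is taken in the invariance equation. Finally, the limit is
identified by extending the long time analysis of the idempotent process in
\cite{Puh19}.

This paper replaces all four parts with two elementary lemmas. The idea is to
restart the network when it visits a set that is bounded \emph{before} scaling.
Such a set shrinks to the origin under the scaling, so only paths that start at
the origin ever have to be considered. Lemma \ref{le:drift} provides a Lyapunov
function, which shows that a long absence from the set is exponentially
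unlikely. Lemma \ref{le:delay} shows that the bounded residual times found at
the restart do not affect the LDP. The long term distribution is thereby trapped
between finite horizon distributions, see \eqref{eq:sandwich}. This yields both
large deviation bounds and the compactness of the level sets of the
quasipotential. Apart from textbook facts, we rely only on the sample path LDP
of \cite{Puh07}, in the form from which \cite{Puh19} also starts.

The ingredients have precedents. Explicit Lyapunov functions for Markovian
Jackson networks were found by Fayolle, Malyshev, Menshikov and Sidorenko
\cite{FMMS}. Ours is modelled on the sums of exponentials of Ignatiouk-Robert
and Tibi \cite{IT}. Offsetting the jumps of an exponential test function with
truncated residual times is a device used by Braverman, Dai and Miyazawa
\cite{BDM} and by Miyazawa \cite{Miy}. The comparison in Lemma \ref{le:delay} is
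an instance of the monotonicity and homogeneity properties in Baccelli and Foss
\cite{BF}. Bounding return times through a drift inequality is standard, see
Meyn and Tweedie \cite{MT}. Approximating the long term distribution over a
horizon proportional to the large parameter is the idea of the last step in
\cite{Puh19}. Whatever we use of these techniques is proved below.

\section{The setup and main result}
\label{sec:setup}

The network has single server first-in-first-out stations indexed by
$\cK=\{1,\ldots,K\}$. Station $k$ is equipped with three i.i.d.\ sequences
indexed by $i\in\N$: exogenous interarrival times $\xi_{k,i}$, service times
$\eta_{k,i}$, and destinations $\zeta_{k,i}\in\cK\cup\{0\}$ of the served
customers, with $0$ standing for the exit. Their generic members are denoted by
$\xi_k$, $\eta_k$ and $\zeta_k$. The $3K$ sequences and the initial queue length
vector $Q(0)$ are independent. If $A_k$ and $S_k$ are the renewal counting
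processes generated by the $\xi_{k,i}$ and by the $\eta_{k,i}$, then the queue
lengths $Q_k$ and the departure counts $D_k$ are determined by
\begin{align*}
Q_k(t)&=Q_k(0)+A_k(t)+\sum_{l=1}^K\sum_{i=1}^{D_l(t)}1_{\{\zeta_{l,i}=k\}}-D_k(t)\,,\\
D_k(t)&=S_k\Bigl(\int_0^t1_{\{Q_k(s)>0\}}\,ds\Bigr)\,.
\end{align*}

As in \cite{Puh19}, the $\xi_k$ and $\eta_k$ are a.s.\ positive, they have finite
exponential moments of some positive order, and their distribution functions
have positive right derivatives at $0$. The matrix $P$ with entries
$p_{kl}=\bP(\zeta_k=l)$, $k,l\in\cK$, has spectral radius less than one. We put
$\lambda_k=1/\bE\xi_k$ and $\mu_k=1/\bE\eta_k$. Vectors are columns and are
compared entrywise, $\abs{\cdot}$ is the $\ell^1$ norm, $e_1,\ldots,e_K$ are the
coordinate vectors, and $e_0=0$.

A deviation function is a $[0,\infty]$-valued function $\mathbf J$ whose level
sets $\{\mathbf J\le\ell\}$, $\ell\in\R_+$, are compact. Random elements $Z_n$
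obey the LDP for rate $n$ with deviation function $\mathbf J$ if, for all open
$O$ and all closed $F$,
\[
\liminf_{n\to\infty}\bP(Z_n\in O)^{1/n}\ge e^{-\inf_O\mathbf J}\,,\qquad
\limsup_{n\to\infty}\bP(Z_n\in F)^{1/n}\le e^{-\inf_F\mathbf J}\,.
\]

We recall the action functional of the network. Put
\[
\psi^A_k(s)=\sup_\theta\bigl(\theta-s\ln\bE e^{\theta\xi_k}\bigr)\,,\qquad
\psi^S_k(s)=\sup_\theta\bigl(\theta-s\ln\bE e^{\theta\eta_k}\bigr)\,,
\]
where $\theta$ ranges over the values that make the expectation finite. For a
row-substochastic $K\times K$ matrix $\varrho$, let $\psi_k^R(\varrho)$ be the
relative entropy of the $k$th row of $\varrho$ with respect to the $k$th row of
$P$, both rows being completed to probabilities on $\cK\cup\{0\}$. With
$0\cdot\infty=0$, put
\[
L(y,v)=\inf\sum_{k=1}^K\Bigl(\psi^A_k(\alpha_k)
+\psi^S_k(\delta_k)1_{\{y_k>0\text{ or }\delta_k>\mu_k\}}
+\delta_k\psi^R_k(\varrho)\Bigr)\,,
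\]
the infimum being over $\alpha,\delta\in\R_+^K$ and $\varrho$ such that
$v=\alpha+(\varrho^T-I)\delta$. For $q$ in the Skorohod space $\D(\R_+,\R_+^K)$,
let $\bI_0(q)=\int_0^\infty L(q(t),\dot q(t))\,dt$ if $q$ is absolutely
continuous with $q(0)=0$, and let $\bI_0(q)=\infty$ otherwise.

The next statement is Theorem 2.2 of Puhalskii \cite{Puh07} for the initial
point $0$. The superscript $n$ indicates that the initial queue lengths may
depend on $n$.

\begin{theorem}
\label{the:path}
If $\bP(\abs{Q^n(0)}>\epsilon n)^{1/n}\to0$ for every $\epsilon>0$, then the
processes $(Q^n(nt)/n,\,t\in\R_+)$ obey the LDP in $\D(\R_+,\R_+^K)$ for rate $n$
with deviation function $\bI_0$.
\end{theorem}

The formula for $\bI_0$ will be used only through the fact that $\bI_0$ is
infinite at discontinuous paths. The quasipotential $\bV$ is given, for
$y\in\R_+^K$, by
\[
\bV_t(y)=\inf_{q:\,q(t)=y}\bI_0(q)\,,\qquad \bV(y)=\inf_{t\in\R_+}\bV_t(y)\,.
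\]
From now on the network is subcritical:
\begin{equation}
\label{eq:sub}
(I-P^T)^{-1}\lambda<\mu\,.
\end{equation}

\begin{theorem}
\label{the:main}
Let $\hat Q$ be a limit in distribution of $Q(t)$ as $t\to\infty$, possibly along
a subsequence, for an arbitrary initial condition. Then $\bV$ is a deviation
function, and the $\hat Q/n$ obey the LDP in $\R_+^K$ for rate $n$ with deviation
function $\bV$.
\end{theorem}

\begin{remark}
Theorem 2.2 in \cite{Puh19} is the same assertion under three further
hypotheses: the mean residual service times are bounded, the interarrival times
are unbounded, and the interarrival times are spread out. The last two ensure
that $Q(t)$ has a limit in distribution which does not depend on the initial
condition, see Dai \cite{Dai} and \cite[Section 2]{Puh25b}. Our proof uses none
of the three. Subsequential limits exist without them, because $Q(t)$ is tight
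by Lemma \ref{le:drift}.
\end{remark}

\section{A Lyapunov function and the proof of Theorem \ref{the:main}}
\label{sec:proof}

Let $U_k(t)$ be the time from $t$ to the next exogenous arrival at station $k$.
Let $W_k(t)$ be the residual service time at that station, with $W_k(t)=0$ if
the station is empty. Then $X=(Q,U,W)$ is a time homogeneous Markov process. We
write $\bP_x$ and $\bE_x$ when $X(0)=x$. The network of Section \ref{sec:setup}
corresponds to a random initial state.

\begin{lemma}
\label{le:drift}
There exist $a>0$, $b>0$ and a nonnegative function $\Phi$ with bounded level
sets such that, for all states $x$ and all $t\in\R_+$,
\[
\bE_x\Phi(X(t))\le e^{-at}\Phi(x)+b\,.
\]
\end{lemma}

\begin{proof}
We construct $\Phi$ so that it does not increase on average at the jumps of $X$
and satisfies $\dot\Phi\le-a(\Phi-b)$ between the jumps.

Let $\tilde\lambda=(1+\epsilon)\lambda$ and let $\tilde P$ have entries
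$\tilde p_{kl}=p_{kl}+\epsilon$. By \eqref{eq:sub}, we can fix $\epsilon\in(0,1)$
so small that $\tilde P$ has spectral radius less than one and
$\nu=(I-\tilde P^T)^{-1}\tilde\lambda$ satisfies $(1+\epsilon)\nu<\mu$. The linear
forms
\[
h_k(y)=\frac{1}{\nu_k}\bigl((I-\tilde P^T)^{-1}y\bigr)_k
\]
have positive coefficients, and $h_k(\tilde\lambda)=1$. (For $\epsilon=0$,
$\nu_kh_k(Q)$ would be the mean number of services that station $k$ owes to the
customers in the network.) By the definitions,
$\nu_kh_k(y)=y_k+\sum_l\tilde p_{lk}\nu_lh_l(y)$ and
$\sum_l\tilde p_{lk}\nu_l=\nu_k-\tilde\lambda_k$. Hence, with
$\kappa=\max_k(1-\tilde\lambda_k/\nu_k)\in(0,1)$,
\begin{equation}
\label{eq:idle}
h_k(y)\le\kappa\max_l h_l(y)\qquad\text{if }y\in\R_+^K\text{ and }y_k=0\,.
\end{equation}
Fix $M$ such that $\tilde\lambda_l\bE(\xi_l\wedge M)>1$ for all $l$. Let $\chi_k$
be the indicator that a service is in progress at station $k$. For $\theta>0$ to
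be chosen below, put $g(u)=e^{\theta u}-2\theta u$ and
\begin{gather*}
Y_k=h_k(Q)-\sum_{l=1}^Kh_k(e_l)\tilde\lambda_l(U_l\wedge M)
+(1+\epsilon)W_k-\frac{\chi_k}{\nu_k}\,,\\
f=\sum_{k=1}^Ke^{\theta Y_k}\,,\qquad \Phi=f+\sum_{l=1}^Kg(U_l)\,.
\end{gather*}
The function $g$ is positive and tends to infinity, and
\begin{equation}
\label{eq:below}
Y_k\ge h_k(Q)+W_k-M-1/\nu_k\,.
\end{equation}
Therefore, $\Phi$ is positive and has bounded level sets.

\emph{Jumps.} We split each jump of $X$ into transitions of three kinds.
Simultaneous transitions are carried out one by one in a fixed order, with the
service starts coming last. Whatever the current state, the increments of $Y_k$
are as follows:
\[
\begin{array}{ll}
\text{exogenous arrival at }l:&
h_k(e_l)\bigl(1-\tilde\lambda_l(\xi_l\wedge M)\bigr)\,,\\[4pt]
\text{service completion at }l:&
h_k(e_{\zeta_l}-e_l)+1_{\{k=l\}}/\nu_k=h_k(e_{\zeta_l}-\tilde P^Te_l)\,,\\[4pt]
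\text{service start at }l:&
1_{\{k=l\}}\bigl((1+\epsilon)\eta_l-1/\nu_l\bigr)\,.
\end{array}
\]
Here $\xi_l$, $\zeta_l$ or $\eta_l$ is drawn afresh at the transition, whereas the
time and the kind of the transition are determined by the earlier draws. Each
increment either vanishes identically or has a negative mean. This follows,
respectively, from the choice of $M$, from
$\bE e_{\zeta_l}=P^Te_l<\tilde P^Te_l$, and from $(1+\epsilon)\nu_l<\mu_l$. The
increments have exponential moments, so, on differentiating at $\theta=0$, we
can fix $\theta>0$ such that $\bE e^{\theta\Delta}\le1$ for each of these finitely
many increments $\Delta$, and $\bE g(\xi_l)\le1=g(0)$ for each $l$. As $U_l$ jumps
only from $0$ to $\xi_l$, no transition increases $\Phi$ in conditional mean.

\emph{Between the jumps.} Here $\chi_k=1_{\{Q_k>0\}}$, $\dot U_l=-1$ and
$\dot W_k=-\chi_k$. Since $h_k(\tilde\lambda)=1$, we have
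$\dot Y_k\le1-(1+\epsilon)\chi_k$ a.e. If $Q_k=0$, then \eqref{eq:idle} and
\eqref{eq:below} give $Y_k\le h_k(Q)\le\kappa\max_lY_l+c_1$, so that
$e^{\theta Y_k}\le e^{\theta c_1}f^\kappa$. (The $c_i$ denote constants that do
not depend on the state.) With $a=\theta\epsilon/2$, it follows that
\[
\dot f\le-\theta\epsilon f+\theta(1+\epsilon)\sum_{k:\,Q_k=0}e^{\theta Y_k}
\le-2af+c_2f^\kappa\le-af+c_3\,,
\]
the last step using $\kappa<1$. The time derivative of $g(U_l)$ is
$-\theta e^{\theta U_l}+2\theta\le-ag(U_l)+2\theta$. Thus,
$\dot\Phi\le-a(\Phi-b)$ with $b=(c_3+2K\theta)/a$. In other words,
$e^{as}(\Phi(X(s))-b)$ does not increase in $s$ between the jumps.

To conclude, fix $t$. Let $Z_0=\Phi(x)-b$. Let $Z_i$ be the value of
$e^{as}(\Phi-b)$ right after the $i$th transition if that transition occurs at
some $s\le t$, and its value at $s=t$ otherwise. We have shown that $(Z_i)$ is a
supermartingale. It is bounded below by $-be^{at}$. It eventually equals
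$e^{at}(\Phi(X(t))-b)$, because $[0,t]$ contains finitely many transitions.
Fatou's lemma gives $e^{at}(\bE_x\Phi(X(t))-b)\le\Phi(x)-b$.
\end{proof}

\begin{lemma}
\label{le:delay}
Let $x_n$ be a bounded sequence of states and let $t_n\to t$ in $\R_+$. Then the
distributions of $Q(nt_n)/n$ under $\bP_{x_n}$ obey the LDP for rate $n$ with
deviation function $\bV_t$.
\end{lemma}

\begin{proof}
Let $N$ bound all entries of all the $x_n$. Fix $n$, write $x_n=(z,u,w)$, and
realise $\bP_{x_n}$ as follows. The exogenous arrivals at station $k$ occur at the
times $u_k+\xi_{k,1}+\cdots+\xi_{k,i}$, $i\ge0$. If $z_k>0$, then the customer
initially in service departs at time $d_{k,0}=w_k$ for a destination
$\zeta_{k,0}$, which is an additional independent copy of $\zeta_k$. If $z_k=0$,
there is no such departure, and we put $d_{k,0}=0$ and $\zeta_{k,0}=0$. The
subsequent services at station $k$ end at the times
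\begin{equation}
\label{eq:rec}
d_{k,i}=\max(d_{k,i-1},r_{k,i})+\eta_{k,i}\,,\qquad i\ge1\,.
\end{equation}
Here $r_{k,i}$ is the $i$th smallest member of the list that consists of
$(z_k-1)^+$ zeros, the exogenous arrival times at $k$, and the $d_{l,j}$, $j\ge0$,
with $\zeta_{l,j}=k$.

Now replace $u$ and $w$ with $0$, keep all the random variables, and mark the
resulting quantities with primes. The arrivals and departures numbered $0$ then
occur at time $0$. Consequently, $Q'$ is the queue length process of Section
\ref{sec:setup}, with an initial value that depends only on $z$ and the
$\zeta_{k,0}$ and satisfies $\abs{Q'(0)}\le K(N+1)$. So, Theorem \ref{the:path}
applies to $Q'$. The evaluation map $(q,s)\mapsto q(s)$ is continuous at every
point with $q$ continuous, in particular wherever $\bI_0(q)<\infty$. By the
contraction principle \cite[Theorem 4.2.1 and the remarks after it]{DZ}, applied
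to the pairs $(Q'(n\,\cdot)/n,t_n)$, the $Q'(nt_n)/n$ obey the LDP with deviation
function $\bV_t$. By exponential equivalence \cite[Theorem 4.2.13]{DZ}, it
remains to prove that
\begin{equation}
\label{eq:equiv}
\bP\bigl(\abs{Q(nt_n)-Q'(nt_n)}>\delta n\bigr)^{1/n}\to0
\qquad\text{for every }\delta>0\,.
\end{equation}

We claim that, for all $k$ and $i$,
\begin{equation}
\label{eq:compare}
d'_{k,i}\le d_{k,i}\le d'_{k,i}+N\,.
\end{equation}
These inequalities hold for $i=0$, and their analogues hold for the exogenous
arrival times. Suppose that the right inequality fails. Since
$d'_{k,i}\to\infty$ as $i\to\infty$, there is an offending pair $(k,i)$ with the
least $d'_{k,i}$. As $\eta_{k,i}>0$, both $d'_{k,i-1}$ and the $i$ smallest
members of the primed list are less than $d'_{k,i}$. Hence, their unprimed
counterparts exceed them by at most $N$. Thus, $d_{k,i-1}\le d'_{k,i-1}+N$ and
$r_{k,i}\le r'_{k,i}+N$, and \eqref{eq:rec} gives a contradiction. The left
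inequality is proved in the same way, by taking an offending pair with the least
$d_{k,i}$.

Both $Q$ and $Q'$ are obtained from $z$ by adding the same increments: $e_k$ for
an exogenous arrival and $e_{\zeta_{k,i}}-e_k$ for a departure. By
\eqref{eq:compare}, each increment is added to $Q$ between $0$ and $N$ time units
later than to $Q'$. Therefore, $\abs{Q(s)-Q'(s)}$ is at most twice the number of
exogenous arrivals and departures in the unprimed network during $(s,s+N]$. At
each station, successive exogenous arrivals in this interval are separated by
interarrival times drawn after $s$, and successive departures are separated by
at least service times drawn after $s$. So, for all $s$ and $n$, that number is
stochastically dominated by $\sum_k(2+A_k(N)+S_k(N))$. This random variable has
exponential moments of all orders. Indeed,
$\bP(A_k(N)\ge i)\le e^{\vartheta N}(\bE e^{-\vartheta\xi_k})^i$ for $\vartheta>0$,
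where $\bE e^{-\vartheta\xi_k}\to0$ as $\vartheta\to\infty$, and likewise for
$S_k$. Markov's inequality now yields \eqref{eq:equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
Take $\Phi$, $a$ and $b$ from Lemma \ref{le:drift}, and choose $R\ge4b$ such that
$e^{-a}+b/R\le e^{-a/2}$. The set $C=\{\Phi\le R\}$ is bounded, and
\begin{equation}
\label{eq:outside}
\bE_x\Phi(X(1))\le e^{-a/2}\Phi(x)\qquad\text{for }x\notin C\,.
\end{equation}
Suppose first that $X(0)$ is deterministic. For all large $t$ we have
$\bE\Phi(X(t))\le2b$, so that $\bP(X(t)\in C)\ge1/2$. For such $t$ and for
$m\in\Z_+$, Markov's inequality and $m$ applications of \eqref{eq:outside} give
\begin{multline*}
\bP\bigl(X(t+j)\notin C\text{ for }j=0,\ldots,m\bigr)\\
\le\frac1R\,\bE\Bigl(\Phi(X(t+m))\prod_{j=0}^{m-1}1_{\{X(t+j)\notin C\}}\Bigr)
\le e^{-am/2}\,.
\end{multline*}
Let $H\subset\R_+^K$. We bound $\bP(Q(t+m)\in H)$ from below by using the Markov
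property at time $t$, and from above by using it at the first of the times
$t,t+1,\ldots,t+m$ at which $X$ is in $C$. The queue lengths are integer valued,
so convergence in distribution implies convergence of the probabilities of all
sets. On letting $t\to\infty$, we obtain
\begin{equation}
\label{eq:sandwich}
\frac12\inf_{x\in C}\bP_x(Q(m)\in H)\le\bP(\hat Q\in H)
\le\sup_{\substack{x\in C\\0\le j\le m}}\bP_x(Q(j)\in H)+e^{-am/2}\,.
\end{equation}
The two bounds do not involve $X(0)$. By conditioning on $X(0)$ and Fatou's
lemma, \eqref{eq:sandwich} therefore holds for random $X(0)$ as well.

Given $T\in\R_+$, we take $m=\lfloor nT\rfloor$ in \eqref{eq:sandwich} and extract
$n$th roots. If $H=nO$ with $O$ open, then Lemma \ref{le:delay}, applied to states
$x_n\in C$ that attain the infimum of the roots to within $1/n$, shows that
$\liminf_n\bP(\hat Q/n\in O)^{1/n}\ge e^{-\inf_O\bV_T}$. Since $T$ is arbitrary,
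\begin{equation}
\label{eq:lower}
\liminf_{n\to\infty}\bP(\hat Q/n\in O)^{1/n}\ge e^{-\inf_O\bV}\,.
\end{equation}
If $H=nF$ with $F$ closed, we choose $(x_n,j_n)$ that attain the supremum of the
roots to within $1/n$. Every subsequence has a further subsequence along which
$j_n/n$ converges in $[0,T]$. With $\bV^T=\inf_{t\le T}\bV_t$, Lemma
\ref{le:delay} therefore gives
\begin{equation}
\label{eq:upper}
\limsup_{n\to\infty}\bP(\hat Q/n\in F)^{1/n}
\le\max\bigl(e^{-\inf_F\bV^T},\,e^{-aT/2}\bigr)\,.
\end{equation}
Since $\bV^T\ge\bV$, letting $T\to\infty$ yields the required upper bound.

It remains to check that $\bV$ has compact level sets. The function $\bV^T$ has
this property, because $\{\bV^T\le\ell\}$ is the image of the compact set
$\{\bI_0\le\ell\}\times[0,T]$ under the evaluation map. In particular, $\bV^T$ is
lower semicontinuous. Apply \eqref{eq:lower} to an open ball about $y$, apply
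\eqref{eq:upper} to its closure, and let the radius tend to $0$. The result is
\[
\bV(y)\ge\min\bigl(\bV^T(y),\,aT/2\bigr)\,.
\]
As $\bV\le\bV^T$, the set $\{\bV\le\ell\}$ coincides with the compact set
$\{\bV^T\le\ell\}$ once $T>2\ell/a$.
\end{proof}

\begin{remark}
The proof allows $X(0)$ to have any distribution, so the theorem covers every
stationary distribution of $X$. Moreover, for a fixed initial state, the bounds
in \eqref{eq:sandwich} hold for $\bP(Q(t+m)\in H)$ as soon as $t$ exceeds a
threshold that depends on neither $m$ nor $H$. Hence, the $Q(s_n)/n$ obey the
same LDP whenever $s_n/n\to\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BF}
F.~Baccelli and S.~Foss.
\newblock Ergodicity of Jackson-type queueing networks.
\newblock {\em Queueing Systems}, 17:5--72, 1994.

\bibitem{BDM}
A.~Braverman, J.G.~Dai and M.~Miyazawa.
\newblock Heavy traffic approximation for the stationary distribution of a
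generalized Jackson network: the BAR approach.
\newblock {\em Stochastic Systems}, 7:143--196, 2017.

\bibitem{Dai}
J.G.~Dai.
\newblock On positive Harris recurrence of multiclass queueing networks: a
unified approach via fluid limit models.
\newblock {\em Ann. Appl. Probab.}, 5(1):49--77, 1995.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
\newblock {\em Large Deviations Techniques and Applications}.
\newblock Springer, second edition, 1998.

\bibitem{FMMS}
G.~Fayolle, V.A.~Malyshev, M.V.~Menshikov and A.F.~Sidorenko.
\newblock Lyapounov functions for Jackson networks.
\newblock {\em Math. Oper. Res.}, 18(4):916--927, 1993.

\bibitem{FW}
M.I.~Freidlin and A.D.~Wentzell.
\newblock {\em Random Perturbations of Dynamical Systems}.
\newblock Springer, second edition, 1998.

\bibitem{IT}
I.~Ignatiouk-Robert and D.~Tibi.
\newblock Explicit Lyapunov functions and estimates of the essential spectral
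radius for Jackson networks.
\newblock arXiv:1206.3066, 2012.

\bibitem{MD}
S.P.~Meyn and D.~Down.
\newblock Stability of generalized Jackson networks.
\newblock {\em Ann. Appl. Probab.}, 4(1):124--148, 1994.

\bibitem{MT}
S.P.~Meyn and R.L.~Tweedie.
\newblock {\em Markov Chains and Stochastic Stability}.
\newblock Springer, 1993.

\bibitem{Miy}
M.~Miyazawa.
\newblock Martingale approach for tail asymptotic problems in the generalized
Jackson network.
\newblock arXiv:1701.06252, 2017.

\bibitem{Puh07}
A.A.~Puhalskii.
\newblock The action functional for the Jackson network.
\newblock {\em Markov Process. Related Fields}, 13:99--136, 2007.

\bibitem{Puh19}
A.A.~Puhalskii.
\newblock Large deviations of the long term distribution of a non Markov process.
\newblock {\em Electron. Commun. Probab.}, 24, Paper No.~35, 2019.
\newblock arXiv:1812.10163.

\bibitem{Puh20}
A.A.~Puhalskii.
\newblock Large deviation limits of invariant measures.
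\newblock arXiv:2006.16456, 2020.

\bibitem{Puh25a}
A.A.~Puhalskii.
\newblock On tightness and exponential tightness in generalised Jackson networks.
\newblock arXiv:2511.00873, 2025.

\bibitem{Puh25b}
A.A.~Puhalskii.
\newblock On large queue lengths in generalised Jackson networks.
\newblock arXiv:2512.19098, 2025.

\bibitem{SW}
A.~Shwartz and A.~Weiss.
\newblock {\em Large Deviations for Performance Analysis}.
\newblock Chapman \& Hall, 1995.

\end{thebibliography}

\end{document}
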